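\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mmod}[1]{\,\,(\text{mod}\,\,#1)}
\def\dbN{{\mathbb N}}\def\dbZ{{\mathbb Z}}\def\dbQ{{\mathbb Q}}
\def\dbE{{\mathbb E}}\def\dbP{{\mathbb P}}
\def\calE{{\mathcal E}}\def\calS{{\mathcal S}}\def\calN{{\mathcal N}}
\def\grp{{\mathfrak p}}\def\grM{{\mathfrak M}}\def\grS{{\mathfrak S}}
\def\eps{\varepsilon}\def\Lam{\Lambda}
\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}
\title[Waring's problem]{On Waring's problem: five cubes\\ and an $r$-full number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For each $r$, every large integer is the sum of five positive cubes and an $r$-full number, and also of a square, four positive cubes and an $r$-full number. Every large integer is, moreover, the sum of five cube-full numbers.
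\end{abstract}
\maketitle

\section{Introduction}
A natural number is \emph{$r$-full} if each of its prime factors occurs to at least the $r$-th power. The number of such integers up to $n$ has order $n^{1/r}$, just as for $r$-th powers. Consider the problem of writing every large integer $n$ as a sum whose $i$-th term is a $k_i$-th power, or a $k_i$-full number, and put $\beta=\sum 1/k_i$. Square-root cancellation limits the classical circle method to $\beta>2$. Golubeva \cite{Gol2008} and Wooley \cite{Woo2013} passed this convexity barrier for sums containing two squares and two cubes, which give rise to a ternary quadratic form. We pass it here for sums containing at most one square.

\begin{theorem}\label{theorem1.1}
Let $r\in\dbN$. Then every sufficiently large integer $n$ has a representation
$$n=x_1^3+x_2^3+x_3^3+x_4^3+x_5^3+m,$$
in which $x_1,\ldots,x_5\in\dbN$ and $m$ is $r$-full.
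\end{theorem}

Here $\beta=\frac53+\frac1r$. For comparison, Linnik's theorem \cite{Lin1943} on seven cubes has $\beta=\frac73$, and Wooley's unconditional result for the exponents $(2,2,3,3,5,8)$ has $\beta=2-\frac1{120}$. Under the Ramanujan Conjecture in weight $\frac32$, the results of \cite{Woo2013} approach $\beta=\frac{11}6$. The underlying estimates for ternary forms were later sharpened by Waibel \cite{Wai2017}.

When $(k,l)=1$, each $kl$-full number has the shape $y^kz^l$. Theorem \ref{theorem1.1} therefore has the following polynomial form.

\begin{corollary}\label{corollary1.2}
Let $k$ and $l$ be coprime natural numbers. Then for all large $n$ the equation $x_1^3+\ldots+x_5^3+y^kz^l=n$ is soluble in natural numbers.
\end{corollary}

Watson \cite{Wat1972} represented all large integers by a square and five cubes, and Br\"udern and Wooley \cite{BW1999} replaced one of the cubes by a biquadrate. Our next result allows the last summand to come from an arbitrarily sparse sequence of $r$-full numbers.

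\begin{theorem}\label{theorem1.3}
Let $r\in\dbN$. Then every sufficiently large integer $n$ has representations
$$n=x_1^2+x_2^3+x_3^3+x_4^3+x_5^3+m\quad\text{and}\quad n=y_1^2+y_2^3+y_3^3+y_4^3+m_1+m_2,$$
in which $x_i,y_i\in\dbN$ and $m,m_1,m_2$ are $r$-full.
\end{theorem}

These problems have $\beta=\frac{11}6+\frac1r$ and $\beta=\frac32+\frac2r$, respectively.

Erd\H os and Ivi\'c asked whether every large integer is a sum of at most $r+1$ numbers that are $r$-full (see \cite[Problem 1107]{Blo}). Heath-Brown \cite{HB1988} settled the case $r=2$. For $r=3$, Linnik's theorem shows that seven summands suffice. We come within one of the number proposed.

\begin{theorem}\label{theorem1.4}
Every sufficiently large integer is the sum of five cube-full numbers, one of which is a cube.
\end{theorem}

No unproved hypothesis is assumed. We do rely on the quasi-Riemann hypothesis for Hecke $L$-functions, established in preprints of 2026 and stated below as Theorem \ref{theorem2.1}. Our method does not allow the $r$-full summands to be deleted, or to be replaced by $r$-th powers.

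\section{Binary quadratic forms: preliminaries}
We first sketch the proof of Theorem \ref{theorem1.1}. Like Linnik, we group cubes in pairs, using
\begin{equation}\label{2.1}
(A+y)^3+(A-y)^3=2A^3+6Ay^2.
\end{equation}
Two pairs yield only a binary form $6Ay_1^2+6By_2^2$, and a fixed binary form misses almost all integers. However, the identity
\begin{equation}\label{2.2}
2A^3+2B^3+6AB(A+B)=2(A+B)^3
\end{equation}
allows us to vary the form without changing the integer it must represent, provided that $A+B$ is fixed and $6AB(A+B)$ is $r$-full. We may thus choose the discriminant \emph{after} seeing the prime factors of that integer.

In \S3 we use the fifth cube to remove a large common factor of $A$ and $B$, as in Golubeva's level lowering. In \S4 we find an admissible form that represents the remaining integer locally. Lemma \ref{lemma2.3} converts local representations into a global one, and the proofs are completed in \S5.

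Fix an odd integer $\rho\ge\max\{r,3\}$, and a positive number $\eps\le10^{-3}$ sufficiently small in terms of $\rho$. Implicit constants may depend on $\rho$ and $\eps$, and $n$ is always large. The letters $p$, $p_i$ and $\ell$ denote primes, and $e(\alpha)=e^{2\pi i\alpha}$. Put
$$L=\log n,\quad J=2\lfloor L^{3\eps}\rfloor,\quad z=\exp(L^{1-2\eps}),\quad \theta=\tfrac{31}{32}.$$

\begin{theorem}\label{theorem2.1}
No $L$-function of a finite-order Hecke character of a number field has a zero with real part exceeding $\theta$.
\end{theorem}

For $\dbQ$ and $\dbQ(\sqrt{-3})$ this was proved by OpenAI \cite{Ope2026}, with $\frac78$ in place of $\theta$. The general statement is due to Cureton and Thorner; see Liu \cite{Liu2026}, who reports their result and gives a further treatment. We use it only for $\dbQ$ and imaginary quadratic fields $K$. By the explicit formula (argue as in \cite[Theorem 5.15]{IK2004}), a finite-order character $\chi$ of $K$ to the modulus $\mathfrak m$ satisfies
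\begin{equation}\label{2.3}
\sum_{N\grp\le x}\chi(\grp)\log N\grp=\delta_\chi x+O\bigl(x^\theta\log^2(x|d_K|N\mathfrak m)\bigr)\quad(x\ge2).
\end{equation}
Here $\delta_\chi$ is $1$ if $\chi$ is principal and $0$ otherwise, and the implicit constant is absolute.

\begin{lemma}\label{lemma2.2}
There exist $Y\in[100L,200L]$ and a set $\calS$ of primes in $(Y,Y(1+L^{-6\eps})]$, with $|\calS|\asymp L^{1-6\eps}/\log L$, having the following properties. Each $p\in\calS$ satisfies $p\equiv2\mmod3$ and $p\nmid n$. Also, whenever $\psi$ is a Dirichlet character of modulus at most $3L$ whose conductor does not divide $3$, one has $|\sum_{p\in\calS}\psi(p)|\le\frac12|\calS|$.
\end{lemma}

\begin{proof}
Divide $(100L,200L]$, apart from a short remainder, into intervals of the stated shape. Together they contain $(50+o(1))L/\log L$ primes $p\equiv2\mmod3$, of which at most $L/\log L$ divide $n$. Choose an interval in which at most a tenth of these primes divide $n$, and let $\calS$ consist of the others. By (\ref{2.3}), the interval contains $\asymp L^{1-6\eps}/\log L$ primes $p\equiv 2\mmod 3$, and the mean of $\psi$ over them is $o(1)$. The lemma follows.
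\end{proof}

Let $\calE$ be the set of primes $p\equiv2\mmod3$ with $\frac12L^{1/2}<p\le L^{1/2}$, and put
$$H=Y^J,\quad G=\prod_{p\in\calS}p^J,\quad E=\prod_{p\in\calE}p^{\lfloor L^{5\eps}\rfloor}.$$
Then
\begin{equation}\label{2.4}
\log H\asymp L^{3\eps}\log L,\quad \log(GE)\ll L^{1-3\eps},\quad \frac{YJ}{|\calS|}\le L^{10\eps},\quad \frac{YJ^2}{|\calS|}\le L^{13\eps}.
\end{equation}

The next lemma uses the principle that many split prime factors remove the distinction between a form and its genus. This principle also underlies the work of Blomer \cite{Blo2005} and of Bourgain and Fuchs \cite{BF2011}.

\begin{lemma}\label{lemma2.3}
Let $F$ be a primitive positive definite integral binary quadratic form of discriminant $-\Delta$, where $\log\Delta\le L^{4\eps}$ and $\dbQ(\sqrt{-\Delta})\ne\dbQ(\sqrt{-3})$. If $F$ represents the natural number $m$ over every $\dbZ_p$, then it represents $mE^2$ over $\dbZ$.
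\end{lemma}

\begin{proof}
Some form in the genus of $F$ represents $m$, and its class differs from that of $F$ by a square in the class group (see \cite[Chapters 9 and 14]{Cas1978}). By composition, it suffices to show that every square class represents $E^2$. This follows if every class represents a divisor of $E$.

Let $K=\dbQ(\sqrt{-\Delta})$. Consider the prime ideals $\grp$ of $K$ with $N\grp\in\calE$ and $N\grp\nmid\Delta$, weighted by $\log N\grp$. A character $\psi$ of the form class group is a Hecke character of $K$ modulo $\Delta$. Its weighted mean $\mu(\psi)$ over these ideals is real, since conjugate ideals lie in inverse classes. Detect the condition $N\grp\equiv2\mmod3$ by means of $\frac12(1-\chi_{-3}(N\grp))$, noting that $\chi_{-3}\circ N$ is not principal. As $L^{\theta/2+8\eps}=o(L^{1/2})$, the formula (\ref{2.3}) shows that the total weight is $(\frac14+o(1))L^{1/2}$, and that $-1\le\mu(\psi)\le\frac12$ for non-trivial $\psi$.

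Now multiply together $u=\lfloor L^{5\eps}\rfloor$ independent random ideals. Each is the unit ideal with probability $\frac12$, and is otherwise drawn from the above distribution. The mean of a non-trivial character at the product is $(\frac12+\frac12\mu(\psi))^u\le(\frac34)^u<\Delta^{-1}$. The class number is at most $\Delta$, so by orthogonality the product lies in every class with positive probability. Its norm divides $E$, and the proof is complete.
\end{proof}

\section{Lowering the level}
We need a cube $W^3<n$ that solves a congruence whose modulus is somewhat larger than $n^{1/3}$. We arrange that this congruence has many roots, and show that they are well distributed. That the Chinese Remainder Theorem produces such equidistribution goes back to Hooley \cite{Hoo1964}; see also Kowalski and Soundararajan \cite{KS2021}. Write $\lambda=432\rho$.

\begin{lemma}\label{lemma3.1}
Let $T,w\in\dbN$ satisfy $T\ll1$ and $w|6^3$. Suppose that $n=W_0^3+T+wk_0$ for some integers $W_0$ and $k_0$ with $(k_0,6)=1$. Then there exist $W,\Lam,k\in\dbN$ with
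\begin{equation}\label{3.1}
n=W^3+T\Lam^3+w\Lam(GE)^2k,
\end{equation}
having the following properties:
\begin{enumerate}
\item[(a)] $\Lam$ is a $\lambda$-th power divisible by $G^\lambda$, and $\Lam\gg n^{1/3}$;
\item[(b)] $w\Lam(GE)^2k\le n/L$;
\item[(c)] $k\equiv k_0\mmod{24}$, $k\equiv1\mmod G$, and $k$ has no prime factor below $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P=n^{1/3}$ and $\nu=\lfloor L^{1-\eps}\rfloor$. Apply (\ref{2.3}) to the powers of the cubic residue character $\grp\mapsto(n/\grp)_3$ of $\dbQ(\sqrt{-3})$, whose modulus has norm $n^{O(1)}$. This supplies distinct primes $\varpi_1,\ldots,\varpi_\nu\equiv1\mmod3$ in $(L^{100},2L^{100}]$, modulo each of which $n$ is a non-zero cube. Let $\Pi$ be their product.

We take $\Lam=(G\Pi\ell)^\lambda$, where the prime $\ell\nmid n$ satisfies
$$2^{-\lambda}P/(2T)<\Lam\le P/(2T),\quad \ell\equiv2\mmod3,\quad \ell\equiv b\mmod{\Pi^{\lambda+1}},$$
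and $T\Lam^3\not\equiv n\mmod p$ for each $p\in\calE$. The reduced class $b$ is specified below. The last condition is met by prescribing a reduced class for $\ell$ modulo $p$, since there is more than one non-zero $3\lambda$-th power modulo $p$. We are therefore asking for a prime in a dyadic interval at $n^{1/(3\lambda)-o(1)}$, lying in a reduced class to a modulus $n^{o(1)}$. By (\ref{2.3}), such a prime exists for every $b$.

Put $F=24GE$ and $Q=w\Lam(GE)^2F$. Choose $k_1$ with $k_1\equiv k_0\mmod{24}$ and $k_1\equiv1\mmod{GE}$, and consider the conditions
\begin{equation}\label{3.2}
W\equiv W_0\mmod{24w},\quad W^3\equiv n-T\Lam^3-w\Lam(GE)^2k_1\mmod Q.
\end{equation}
They are compatible at $2$ and $3$, because $\Lam\equiv1\mmod{24w}$ and $(GE)^2\equiv1\mmod{24}$. At every other prime dividing $Q$, the right hand side of the second congruence is a unit. It has one cube root at each prime congruent to $2$ modulo $3$, and three at each $\varpi_i$. Hence (\ref{3.2}) defines $3^\nu$ classes modulo $Q$.

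Let $I$ be the open interval of length $P/(3L)$ with right endpoint $(n-T\Lam^3)^{1/3}$. By (\ref{2.4}), we have $1/z\le|I|/Q\le1$. If $W\in I$ satisfies (\ref{3.2}), then (\ref{3.1}) defines a natural number $k\equiv k_1\mmod F$ for which (b) holds. It remains to sift out from $k$ the primes $p<z$ with $p\nmid F$.

Let $d$ be a squarefree product of such primes. The condition $\varpi_i|k$ says that $W^3\equiv n\mmod{\varpi_i^{\lambda+1}}$, and we put $\kappa(\varpi_i)=1$. For the other sifting primes, $p|k$ confines $W$ to $\kappa(p)\le3$ classes modulo $p$. Extend $\kappa$ multiplicatively. The solutions of (\ref{3.2}) with $d|k$ then form $\kappa(d)$ families, each of $3^\nu$ classes modulo $Qd$. Within a family, $W$ is fixed modulo the part of $Qd$ coprime to $\Pi$, and runs independently over the three cube roots of $n$ modulo each $q_i$, where $q_i$ is the exact power of $\varpi_i$ dividing $Qd$.

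The mean of $e(hW/(Qd))$ over any family thus has absolute value
$$U_d(h)=\prod_{i=1}^\nu\biggl|\frac13\sum_{\xi^3\equiv n\mmod{q_i}}e\biggl(\frac{h\xi\,\overline{Qd/q_i}}{q_i}\biggr)\biggr|,$$
where the bar denotes inversion modulo $q_i$. Since $Q/\ell^\lambda$ is independent of $\ell$, this depends on $\ell$ only through $b$. By the Erd\H os--Tur\'an inequality, the number of $W\in I$ satisfying (\ref{3.2}) with $d|k$ is
\begin{equation}\label{3.3}
3^\nu\kappa(d)\Bigl(\frac{|I|}{Qd}+O(\Delta_d)\Bigr),\quad\text{where}\quad\Delta_d=3^{-\nu}+\sum_{1\le h\le3^\nu}\frac{U_d(h)}h.
\end{equation}

We average $U_d(h)^2$ over the reduced classes $b$ modulo $\Pi^{\lambda+1}$. The average factorises over $i$. When $\varpi_i\nmid h$, each off-diagonal term in the $i$-th factor has the shape $e(c\overline b^\lambda/q_i)$, with $\varpi_i\nmid c$. Its mean is zero, as one sees by replacing $b$ by $b(1+xq_i/\varpi_i)$ and averaging over $x$ modulo $\varpi_i$. That factor therefore has mean $\frac13$. An integer $h\le3^\nu$ is divisible by at most $\nu/2$ of the $\varpi_i$, so the mean of $U_d(h)$ is at most $3^{-\nu/4}$. Writing $D=z^{\log L}$, we may consequently fix $b$ so that
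$$\sum_{d\le D}d\Delta_d\ll D^2\nu3^{-\nu/4}\ll z^{-2}.$$

Finally, note that $\kappa(d)\le d$, and apply the fundamental lemma of the sieve \cite[Lemma 6.3]{IK2004} with dimension $3$ and level $D$. By (\ref{3.3}), the number of $W$ that survive is at least
$$3^\nu\biggl((1+o(1))\frac{|I|}Q\prod_{5\le p<z}\Bigl(1-\frac3p\Bigr)+O(z^{-2})\biggr).$$
This is positive, and the lemma follows.
\end{proof}

\section{Choosing the discriminant}
Fix coprime natural numbers $e_1>e_2$, depending only on $\rho$, with $6|e_1e_2$. Define $X$ by $(10X^2)^\rho=(e_1-e_2)H$. Note that $\exp(L^{2\eps})=X^{o(1)}$ and $12X<z$. Our goal in this section is the following lemma.

\begin{lemma}\label{lemma4.1}
Suppose that $k\le n$ is a natural number with no prime factor below $z$. Then there exist integers $\sigma$ and $\tau$, each a product of $J$ primes from $\calS$, and distinct primes $p_1,p_2\in(X,12X]$, such that $s=(p_1p_2)^\rho$ satisfies
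\begin{equation}\label{4.1}
s+e_2\tau=e_1\sigma,\quad\Bigl(\frac k{p_1}\Bigr)=1,\quad\Bigl(\frac{-s\tau}p\Bigr)=1\quad(p|k).
\end{equation}
The same assertion holds with $-6s\sigma$ in place of $-s\tau$.
\end{lemma}

We prove this by the circle method. Let $\sigma$ and $\tau$ be independent random variables, each the product of $J$ independent and uniformly chosen elements of $\calS$. All their values are $(1+o(1))H$. Put $f(\alpha)=\dbE\,e(\alpha\sigma)$. By (\ref{2.4}), no value of $\sigma$ has probability exceeding $J!|\calS|^{-J}\le H^{10\eps-1}$. Hence
\begin{equation}\label{4.2}
\int_0^1|\dbE\,c(\sigma)e(\alpha\sigma)|^2\,d\alpha\le H^{10\eps-1}\quad\text{whenever $|c(\sigma)|\le1$.}
\end{equation}
Sums over $a$ below run over the reduced classes modulo $q$.

\begin{lemma}\label{lemma4.2}
When $L\le R\le H^{1/5}$, one has $\sum_{q\le R}\sum_a|f(a/q)|^2\ll R^{1/5}$.
\end{lemma}

\begin{proof}
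Let $i$ be least with $Y^i\ge R^2$. Write $\sigma=\sigma_1\sigma_2$, where $\sigma_2$ is the product of the last $i$ primes, and put $f_2(\alpha)=\dbE\,e(\alpha\sigma_2)$. The large sieve and (\ref{2.4}) give
\begin{equation}\label{4.3}
\sum_{q\le R}\sum_a|f_2(a/q)|^2\ll Y^ii!|\calS|^{-i}\le L^{10\eps i}\ll R^{30\eps}.
\end{equation}
Put $\pi_d=\dbP(d|\sigma_1)$. On sorting by $d=(\sigma_1,q)$ and applying Cauchy's inequality twice, we obtain
$$|f(a/q)|^2\ll q^\eps\sum_{d|q}\pi_d\,\dbE\bigl(1_{(\sigma_1,q)=d}|f_2(a\sigma_1/q)|^2\bigr).$$
For fixed $\sigma_1$ and $d$, the fraction $a\sigma_1/q$ has reduced denominator $q/d$, and each value modulo $1$ arises from at most $d$ fractions $a/q$. By (\ref{4.3}), the sum to be estimated is therefore $O(R^{31\eps}\sum_{d\le R}d\pi_d^2)$.

If $d$ is a product of $l$ primes from $\calS$, then $d\le2Y^l$ and $\pi_d\le(J/|\calS|)^l$. The sum of $\pi_d$ over all such $d$ is at most $J^l$. Thus
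$$\sum_{d\le R}d\pi_d^2\le2\sum_{Y^l\le R}(YJ^2/|\calS|)^l\ll R^{13\eps},$$
and the lemma follows.
\end{proof}

Fix a smooth function $\omega$, with $0\le\omega\le1$, that is supported in $[3,12]$ and equal to $1$ on $[4,11]$. Given coefficients with $|c_i(p)|\le1$, define
$$\Omega(p_1,p_2)=(\log p_1)(\log p_2)(p_2/X)^{\rho-1}\omega(p_2/X),$$
$$g(\alpha)=\sum_{X<p_1\le2X}\sum_{p_2}c_1(p_1)c_2(p_2)\Omega(p_1,p_2)e(\alpha(p_1p_2)^\rho).$$
Put $M=X^{1/100}$, and let $C(q,a)$ be the mean of $e(ax^\rho/q)$ over the reduced classes $x$ modulo $q$. Finally, write
$$v(x)=\sum_{X<p_1\le2X}\frac{\log p_1}{\rho p_1^\rho X^{\rho-1}}\,\omega\Bigl(\frac{x^{1/\rho}}{p_1X}\Bigr),$$
$$g^*(\alpha)=\sum_{q\le M}\sum_aC(q,a)\sum_{h\ge1}v(h)e((\alpha-a/q)h).$$

\begin{lemma}\label{lemma4.3}
There is a number $\eta>0$, depending only on $\rho$, for which the following estimates hold uniformly in $\alpha$.
\begin{enumerate}
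\item[(a)] If either $c_1$ or $c_2$ is a Dirichlet character of modulus at most $4n$ and conductor exceeding $X$, then $g(\alpha)\ll X^{2-\eta}$.
\item[(b)] If $c_1=c_2=1$, then $g(\alpha)-g^*(\alpha)\ll X^{2-\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\grM$ be the set of $\alpha=a/q+\gamma$ with $(a,q)=1$, $q\le M$ and $|\gamma|\le MX^{-2\rho}$. Suppose first that $\alpha\notin\grM$. By Dirichlet's theorem, $|\alpha-a/q|\le q^{-2}$ for some reduced fraction with $M<q\le X^{2\rho}/M$. Two applications of Cauchy's inequality give
$$|g(\alpha)|^4\le X^{4+o(1)}\sum_{x',y'\le12X}\biggl|\sum_{x,y\le12X}e\bigl(\alpha(x^\rho-x'^\rho)(y^\rho-y'^\rho)\bigr)\biggr|.$$
Denote the inner sum by $\Sigma$. Apply Weyl differencing $\rho$ times in $x$ and $\rho-1$ times in $y$. The resulting phase is linear in $y$, with coefficient $\alpha(\rho!)^2h_1\cdots h_{2\rho-1}$. The divisor bound and \cite[Lemma 2.2]{Vau1997} yield
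$$|X^{-2}\Sigma|^{2^{2\rho-1}}\ll X^{-1}+X^{-2\rho+o(1)}\sum_{1\le h\ll X^{2\rho-1}}\min\{X,\|\alpha h\|^{-1}\}\le X^{o(1)}M^{-1}.$$
Thus $g(\alpha)\ll X^{2-\eta}$ outside $\grM$, whatever the coefficients.

Now let $\alpha=a/q+\gamma\in\grM$. In case (a), fix the variable that does not carry the character. The product of that character with any character modulo $q$ is non-principal. We split the remaining variable into classes modulo $q$, and apply (\ref{2.3}) and partial summation. This gives $g(\alpha)\ll M^2X^{1+\theta}L^2$, which proves (a).

In case (b), the same argument in the variable $p_2$, together with the relation $C(q,ap_1^\rho)=C(q,a)$, gives
$$g(\alpha)=C(q,a)V(\gamma)+O(M^2X^{1+\theta}L^2),\quad V(\gamma)=\int_0^\infty v(x)e(\gamma x)\,dx.$$
Integration by parts shows that $V(\gamma)\ll_jX^2(1+X^{2\rho}|\gamma|)^{-j}$ for every $j$. By Poisson summation, therefore, $g^*(\alpha)$ equals $C(q,a)V(\gamma)+O(1)$ on $\grM$, and is $O(1)$ elsewhere. This proves (b).
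\end{proof}

\begin{proof}[The proof of Lemma \ref{lemma4.1}]
We suppose, as we may, that $\eps\le\eta/(40\rho)$, so that $H^{10\eps}\ll X^{\eta/2}$. Take $c_1=c_2=1$. The solutions of $s+e_2\tau=e_1\sigma$, weighted by $\Omega(p_1,p_2)$ and the distribution of $(\sigma,\tau)$, have total weight
$$\calN=\int_0^1g(\alpha)f(-e_1\alpha)f(e_2\alpha)\,d\alpha.$$
By Lemma \ref{lemma4.3}(b) and (\ref{4.2}), replacing $g$ by $g^*$ incurs an error $O(X^{2-\eta/2}/H)$. Every value of $e_1\sigma-e_2\tau$ is $(1+o(1))(10X^2)^\rho$, and in this range $v$ has a constant value $v_0\asymp X^2/H$. Hence $\calN=v_0(\grS+o(1))$, where
$$\grS=\sum_{q\le M}\sum_aC(q,a)f(-e_1a/q)f(e_2a/q).$$

We have the classical bound $C(q,a)\ll q^{-1/3}$ (see \cite[Lemma 8.5]{Hua1965}). Multiplication by $e_i$ is $e_i$-to-one modulo $1$ and does not increase denominators. Cauchy's inequality, Lemma \ref{lemma4.2} and a dyadic dissection thus show that the terms with $q>L$ contribute $O(L^{-2/15})$ to $\grS$.

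Suppose next that $q\le L$. Since $J$ is even, Lemma \ref{lemma2.2} shows that $\sigma$ lies in a given reduced class $x$ modulo $3q$ with probability $(1+\chi_{-3}(x))/\varphi(3q)+O(2^{-J})$. At a total cost of $o(1)$, we may therefore take $\sigma$ and $\tau$ to be uniformly distributed over the reduced classes congruent to $1$ modulo $3$. The $q$-th term of $\grS$ then becomes a multiplicative function $A(q)$. It vanishes unless $q$ is squarefree, because each prime is coprime to one of $e_1$ and $e_2$.

Now $1+A(p)$ is $p$ times the probability that $e_1\sigma-e_2\tau\equiv x^\rho\mmod p$, where $x$ is a random unit. Since $\rho$ is odd and $6|e_1e_2$, we find that
$$A(p)=\frac1{p-1}\quad(p|e_1e_2),\qquad A(p)=-\frac1{(p-1)^2}\quad(p\nmid e_1e_2).$$
Thus $\grS=\prod_p(1+A(p))+o(1)\gg1$, and so $\calN\gg X^2/H$.

We count the same solutions again, with the additional non-negative weight
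$$\biggl(1+\Bigl(\frac k{p_1}\Bigr)\biggr)\prod_{p|k}\biggl(1+\Bigl(\frac{-s\tau}p\Bigr)\biggr)=\biggl(1+\Bigl(\frac k{p_1}\Bigr)\biggr)\sum_{d|k}\mu^2(d)\Bigl(\frac{-\tau}d\Bigr)\Bigl(\frac{p_1}d\Bigr)\Bigl(\frac{p_2}d\Bigr).$$
None of these symbols vanishes, as $k$ has no prime factor below $z$. When $d>1$, the variable $p_2$ carries a character of conductor $d\ge z$. By Lemma \ref{lemma4.3}(a) and (\ref{4.2}), each such $d$ contributes $O(X^{2-\eta/2}/H)$. The integer $k$ has at most $L/\log z=L^{2\eps}$ prime factors, so there are $X^{o(1)}$ values of $d$.

The term $d=1$ contributes $2\calN$ if $k$ is a square. Otherwise it contributes $\calN+O(X^{2-\eta/2}/H)$, since $(4k/\cdot)$ then has conductor at least $z$. The total is positive, and so (\ref{4.1}) is soluble. For the final assertion, replace $(-\tau/d)$ by $(-6\sigma/d)$.
\end{proof}

\section{The construction of representations}
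We begin with two observations. First, if $\Lam$ is as in Lemma \ref{lemma3.1} and $\sigma,\tau$ are as in Lemma \ref{lemma4.1}, then $\sigma$ and $\tau$ divide $G$. Hence $\Lam$, $\Lam/\sigma$ and $\tau\Lam/\sigma$ are $\rho$-full integers.

Second, let $a,b,m\in\dbN$, and suppose that $p_2$ divides $a$ to an odd power and that $p_2\nmid2bm$. If $ax^2+by^2$ represents $m$ over $\dbZ_p$ for all $p\ne p_2$, then it does so over $\dbZ_{p_2}$. Indeed, Hilbert reciprocity gives a representation over $\dbQ_{p_2}$. The parity of the valuations then forces $m/b$ to be a square modulo $p_2$, and hence in $\dbZ_{p_2}$.

\begin{proof}[The proof of Theorems \ref{theorem1.1} and \ref{theorem1.4}]
Cubes take more than one value modulo $16$ on each class modulo $2$, and more than one value modulo $81$ on each class modulo $3$. We may thus choose $W_0\equiv n\mmod6$ so that $n-W_0^3$ is divisible by neither $16$ nor $81$. Let $w=6w'$ be the largest divisor of $n-W_0^3$ composed of the primes $2$ and $3$, so that $w|6^3$. Put $e_1=6^{2\rho}$ and $e_2=1$. Take
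$$T=2(e_1w')^3\ \text{for Theorem \ref{theorem1.1}},\qquad T=2e_1w'^3\ \text{for Theorem \ref{theorem1.4}}.$$
In both cases $6^4|T$, so that $n-W_0^3-T=wk_0$ with $(k_0,6)=1$. Lemma \ref{lemma3.1} supplies $W,\Lam,k$, and Lemma \ref{lemma4.1} then supplies $s,\sigma,\tau$ satisfying (\ref{4.1}).

The integers $s$, $\tau$ and $e_1\sigma=s+\tau$ are pairwise coprime. We check that $sy_1^2+\tau y_2^2$ represents $\sigma k$ over every $\dbZ_p$.
\begin{enumerate}
\item[(i)] When $p|3\sigma k$, the integer $-s\tau$ is a non-zero square modulo $p$. The form is then a hyperbolic plane, and represents all of $\dbZ_p$.
\item[(ii)] When $p=2$, we have $\tau\equiv-s\mmod8$. The form is equivalent to $s(y_1^2-y_2^2)$, and represents all units.
\item[(iii)] When $p|\tau$, we have $s\equiv e_1\sigma$ and $k\equiv1\mmod p$. As $e_1$ is a square, $\sigma k/s$ is a square in $\dbZ_p$. Likewise $\sigma k/\tau$ is a square in $\dbZ_{p_1}$.
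\item[(iv)] At every other prime except $p_2$, the form is unimodular and $\sigma k$ is a unit. The prime $p_2$ is covered by the second observation.
\end{enumerate}
The discriminant $-4s\tau$ is $O(H^2)$, and $p_1$ ramifies in $\dbQ(\sqrt{-s\tau})$. Lemma \ref{lemma2.3} therefore applies. After multiplying the variables by $G$, we obtain integers $y_1,y_2$, both divisible by $G$, with $sy_1^2+\tau y_2^2=\sigma(GE)^2k$. Put
$$A=w's\Lam/\sigma\quad\text{and}\quad B=w'\tau\Lam/\sigma.$$
Then $A+B=e_1w'\Lam$, and (\ref{3.1}) becomes
\begin{equation}\label{5.1}
n=W^3+T\Lam^3+6Ay_1^2+6By_2^2.
\end{equation}
Since $s\asymp\tau\asymp\sigma$, we have $A,B\asymp n^{1/3}$. Lemma \ref{lemma3.1}(b) then shows that $y_1,y_2=o(n^{1/3})$.

For Theorem \ref{theorem1.1} we have $T\Lam^3=2(A+B)^3$. By (\ref{2.1}), (\ref{2.2}) and (\ref{5.1}),
$$n=W^3+(A+y_1)^3+(A-y_1)^3+(B+y_2)^3+(B-y_2)^3+6AB(A+B).$$
All five cubes are positive. The last summand is the product of the $\rho$-full numbers $6e_1w'^3$, $s$, $\Lam$, $\Lam/\sigma$ and $\tau\Lam/\sigma$, and so is $r$-full.

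For Theorem \ref{theorem1.4} we have $T\Lam^3=2(s+\tau)\sigma^{-1}(w'\Lam)^3$. Thus (\ref{2.1}) and (\ref{5.1}) give
$$n=W^3+\sum_\pm\frac s\sigma(w'\Lam\pm y_1)^3+\sum_\pm\frac\tau\sigma(w'\Lam\pm y_2)^3.$$
The integers $w'\Lam\pm y_i$ are positive multiples of $G$, and both $sG^3/\sigma$ and $\tau G^3/\sigma$ are cube-full. Each summand is therefore cube-full.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.3}]
Put $e_1=(6^\rho+1)^\rho$ and $e_2=6^{\rho^2}$, so that $e_2<e_1<2e_2$. Take $T=e_1^3$ for the first representation, and $T=2e_1^3$ for the second. Choose $w\in\{1,4\}$ so that $n-T-w$ is odd. This integer is a cube modulo $24w$, so Lemma \ref{lemma3.1} applies with $k_0\equiv1\mmod{24}$. Having found $W,\Lam,k$, we take $s,\sigma,\tau$ from the final assertion of Lemma \ref{lemma4.1}.

The form $x^2+6s\sigma y^2$ represents $k$ over every $\dbZ_p$. Indeed, it is a hyperbolic plane when $p|k$, and $k$ is a square in $\dbZ_p$ when $p|6\sigma p_1$. The other primes are handled as in (iv). Since $w$ is a square, Lemma \ref{lemma2.3} yields non-negative integers $x,y$ with
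$$x^2+6s\sigma y^2=w(GE)^2k.$$
Here $x\ne0$, because $p_1$ does not divide the right hand side. Put $A=s\Lam/\sigma$ and $B=e_2\tau\Lam/\sigma$, so that $A+B=e_1\Lam$. Recall that $\Lam$ is a square. By (\ref{2.1}) and (\ref{3.1}),
$$n=(\Lam^{1/2}x)^2+W^3+(A+\sigma y)^3+(A-\sigma y)^3+(T\Lam^3-2A^3).$$
As before, $A\asymp n^{1/3}$ and $\sigma y=o(n^{1/3})$. Also $B>A$, because $A/B=(e_1-e_2)/e_2+o(1)$. For our two choices of $T$, the last bracket is equal to
$$(B-A)^3+6AB^2\quad\text{and}\quad 2B^3+6AB(A+B),$$
respectively. The integers $A$, $B$ and $A+B$ are $\rho$-full, and $6|B$. Hence $6AB^2$, $2B^3$ and $6AB(A+B)$ are $r$-full, and both representations follow.
\end{proof}

Finally, we indicate why the method stops short of perfect powers. If $6AB(A+B)$ were required to be an $r$-th power, then the equation in (\ref{4.1}) would become a generalised Fermat equation. For large $r$, its solutions are too few to provide the choice of discriminants on which the argument depends.

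\begin{thebibliography}{99}

\bibitem{Blo2005} V. Blomer, \emph{Binary quadratic forms with large discriminants and sums of two squareful numbers. II}, J. London Math. Soc. (2) \textbf{71} (2005), 69--84.

\bibitem{Blo} T. F. Bloom, \emph{Erd\H os problems}, www.erdosproblems.com.

\bibitem{BF2011} J. Bourgain and E. Fuchs, \emph{On representation of integers by binary quadratic forms}, arXiv:1105.3698.

\bibitem{BW1999} J. Br\"udern and T. D. Wooley, \emph{On Waring's problem: a square, four cubes and a biquadrate}, Math. Proc. Cambridge Philos. Soc. \textbf{127} (1999), 193--200.

\bibitem{Cas1978} J. W. S. Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.

\bibitem{Gol2008} E. P. Golubeva, \emph{A bound for the representability of large numbers by ternary quadratic forms and nonhomogeneous Waring equations}, J. Math. Sci. \textbf{157} (2009).

\bibitem{HB1988} D. R. Heath-Brown, \emph{Ternary quadratic forms and sums of three square-full numbers}, S\'eminaire de Th\'eorie des Nombres, Paris 1986--87, Birkh\"auser, 1988, pp. 137--163.

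\bibitem{Hoo1964} C. Hooley, \emph{On the distribution of the roots of polynomial congruences}, Mathematika \textbf{11} (1964), 39--49.

\bibitem{Hua1965} L.-K. Hua, \emph{Additive theory of prime numbers}, Amer. Math. Soc., 1965.

\bibitem{IK2004} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{KS2021} E. Kowalski and K. Soundararajan, \emph{Equidistribution from the Chinese Remainder Theorem}, Adv. Math. \textbf{385} (2021), 107776.

\bibitem{Lin1943} Yu. V. Linnik, \emph{On the representation of large numbers as sums of seven cubes}, Mat. Sbornik \textbf{12} (1943), 218--224.

\bibitem{Liu2026} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{Ope2026} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, github.com/openai/math.

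\bibitem{Vau1997} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{Wai2017} F. Waibel, \emph{Fourier coefficients of half-integral weight cusp forms and Waring's problem}, arXiv:1706.09320.

\bibitem{Wat1972} G. L. Watson, \emph{On sums of a square and five cubes}, J. London Math. Soc. (2) \textbf{5} (1972), 215--218.

\bibitem{Woo2013} T. D. Wooley, \emph{On Waring's problem: some consequences of Golubeva's method}, arXiv:1212.6873.

\end{thebibliography}
\end{document}
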